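\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\title{A short proof that smooth weights exclude\\ Lavrentiev's gap for double phase functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Borowski's theorem that the functional
\[
u\mapsto\int_\Omega\big(|\nabla u|^p+a(x)|\nabla u|^q\big)\dd x\,,\qquad 1\le p\le q<\infty\,,\quad 0\le a\in C^{k,\alpha}\,,
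\]
has no Lavrentiev gap when $q\le p+(k+\alpha)\max(1,p/N)$. The factorization of the weight and the weighted maximal theorem, on which the original argument rests, are replaced by one pointwise inequality for mollifications. This inequality follows from H\"older's inequality and a short induction on $k$ in one variable.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\rn$ be a bounded Lipschitz domain, let $1\le p\le q<\infty$, and let $a$ be a bounded non-negative weight. This note concerns the double phase functional
\begin{equation}\label{eq:F}
\cF[u]:=\int_\Omega\big(|\nabla u|^p+a(x)|\nabla u|^q\big)\dd x\,.
\end{equation}
Borowski~\cite{Bor} discovered that every additional derivative of $a$ enlarges the range of exponents in which $\cF$ has no Lavrentiev gap. We prove his result, stated as Theorem~\ref{thm:main} below, in full generality and using only textbook real analysis.

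\topic{Lavrentiev's phenomenon.} One speaks of a Lavrentiev gap if the infimum of $\cF$ over $u_0+C_c^\infty(\Omega)$ is strictly larger than its infimum over $u_0+W^{1,1}_0(\Omega)$. Examples for~\eqref{eq:F} go back to Zhikov~\cite{Zh}, and further ones were built in~\cite{ELM,BDS}. Ruling out the gap is a basic step in the regularity theory of minimizers, see~\cite{ELM,CM,BCM}. It is usually done by showing that mollifications of a function of finite energy converge in energy.

\topic{Double phase functionals and prior results.} For $a\in C^{0,\alpha}$, the gap was excluded in~\cite{ELM} for $q\le p+\alpha p/N$ and in~\cite{BGS} for $q\le p+\alpha$. The authors of~\cite{BCFM} observed that it is enough to know
\begin{equation}\label{eq:Z}
a(x)\le C\big(a(y)+|x-y|^{\varkappa}\big)\,,
\end{equation}
with an arbitrary $\varkappa>0$ taking the place of $\alpha$. This covers $a\in C^{1,\alpha}$, with $\varkappa=1+\alpha$. It does not cover higher smoothness, since $a(x)=x_1^2$ violates~\eqref{eq:Z} for every $\varkappa>2$.

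The only proof for general $k$ that we know of is the one in~\cite{Bor}. There the weight is written as $a=\sigma\omega$, where $\sigma$ satisfies~\eqref{eq:Z} with $\varkappa=k+\alpha$ and $\omega$ is a Muckenhoupt weight of class $A_{k+\alpha+1}$. Checking the Muckenhoupt condition takes up most of that proof. It involves several auxiliary lemmas, Glaeser-type arguments, three separate regimes of balls and a covering argument. The boundedness of the maximal operator in weighted spaces is then used to pass to the limit. More recently, a Muckenhoupt-type condition on the whole integrand was studied in~\cite{ADKO}, and the range of exponents for H\"older weights and $p>N$ was improved in~\cite{HO}.

\topic{Main result.} Throughout, $k\in\{0,1,2,\dots\}$ and $\alpha\in(0,1]$.

\begin{theorem}[{\cite[Theorem 1]{Bor}}]\label{thm:main}
Let $\Omega\subset\rn$ be a bounded Lipschitz domain, let $U$ be an open set with $\Omega\Subset U$, and let $0\le a\in C^{k,\alpha}(U)$. Assume that
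\begin{equation}\label{eq:range}
1\le p\le q\le p+(k+\alpha)\max(1,p/N)\,.
\end{equation}
Then every $u_0\in W^{1,1}(\Omega)$ with $\cF[u_0]<\infty$ satisfies
\begin{equation}\label{eq:nogap}
\inf_{u\in u_0+W^{1,1}_0(\Omega)}\cF[u]=\inf_{u\in u_0+C_c^\infty(\Omega)}\cF[u]\,.
\end{equation}
\end{theorem}

In particular, if $a\in C^\infty(U)$, then~\eqref{eq:nogap} holds for all $1\le p\le q<\infty$.

\topic{Sharpness of Theorem~\ref{thm:main}.} For $N\ge2$ and $p>1$, the examples of~\cite[Theorem 34]{BDS}, as discussed in~\cite{Bor}, provide $C^{k,\alpha}$ weights with a gap once $q>p+(k+\alpha)\max(1,\frac{p-1}{N-1})$. Hence~\eqref{eq:range} is optimal for $1<p\le N$. For $p>N$, see Corollary~\ref{cor:opt}.

\topic{A pointwise estimate for mollifications.} By a \emph{kernel} we mean a function $0\le\rho\in C_c^\infty(B(0,1))$ with $\int\rho=1$. No symmetry is required. We write $\rho_\delta(y)=\delta^{-N}\rho(y/\delta)$. The smoothness of the weight enters our proof only through the following substitute for Jensen's inequality.

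\begin{theorem}\label{thm:jensen}
Let $\rho$ be a kernel and let $q>k+1$. Let $a$ be a real function of class $C^k$ near the closed ball $B=\overline B(x,\delta)$, with $[D^ka]_{C^{0,\alpha}(B)}\le L$. Then, for every $f\in L^1(B;\rn)$,
\begin{equation}\label{eq:jensen}
\big(|a(x)|-L\delta^{k+\alpha}\big)\,\big|(f*\rho_\delta)(x)\big|^q\le C\,\big((|a|\,|f|^q)*\rho_\delta\big)(x)\,,
\end{equation}
where $C$ depends only on $N$, $k$, $q$ and $\rho$.
\end{theorem}

\topic{Methods.} Condition~\eqref{eq:Z} says that, up to an error $\delta^\varkappa$, the weight on $B(x,\delta)$ is bounded below by a multiple of $a(x)$. For $C^{k,\alpha}$ weights we show that this remains true along each ray from $x$, provided that the lower bound is multiplied by a monic polynomial of degree $k$ (Lemma~\ref{lem:poly}). The polynomial is found by dividing out a minimum point $k$ times. Its power $-1/(q-1)$ is integrable when $q>k+1$, so H\"older's inequality gives~\eqref{eq:jensen}. We work at the single scale $\delta$ and at the single point $x$, which is why neither coverings nor maximal functions appear. The factorization theorem of~\cite{Bor} is of independent interest, and we neither use nor reprove it.

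Several of the ideas have earlier sources. Negative powers of the weight were brought into this problem in~\cite{Bor}, and the way we lower the smoothness index in Lemma~\ref{lem:conv} is also taken from there. Lemma~\ref{lem:poly} is a form of Newton interpolation. It is closely related to Yomdin's Remez inequality for smooth functions~\cite{Yom} and to the sublevel set estimates in~\cite{CCW,Rog}. For polynomial weights, Theorem~\ref{thm:jensen} reflects the known fact that moduli of polynomials are Muckenhoupt weights, see~\cite{RS}. Section~\ref{sec:approx} follows the usual scheme of truncation, localization and mollification from~\cite{ELM,BGS,BCFM}, and we include all its details.

\topic{Organization.} Section~\ref{sec:further} contains the approximation result behind Theorem~\ref{thm:main}, namely Theorem~\ref{thm:approx}, and two complements. Theorem~\ref{thm:jensen} is proved in Section~\ref{sec:jensen}, and Theorems~\ref{thm:main} and~\ref{thm:approx} in Section~\ref{sec:approx}.

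\topic{Notation.} The class $C^{k,\alpha}$ consists of the $C^k$ functions whose $k$-th derivative has a finite H\"older seminorm $[\,\cdot\,]_{C^{0,\alpha}}$. Derivatives are measured in the operator norm of multilinear forms. For a function $g$ on $[0,1]$ we put $\osc g=\sup_{s,t}|g(s)-g(t)|$. Functions in $W^{1,1}_0(\Omega)$ are extended by zero, and so belong to $W^{1,1}(\rn)$. The letter $c$ stands for constants independent of $x$ and $\delta$.

\section{Further results}\label{sec:further}

\subsection{Density of smooth functions}

We set
\[
\|u\|_W:=\|\nabla u\|_{L^p(\Omega)}+\|a^{1/q}\nabla u\|_{L^q(\Omega)}\,,\qquad
W(\Omega):=\{u\in W^{1,1}_0(\Omega):\|u\|_W<\infty\}\,.
\]
Clearly, $\|u\|_W$ is finite exactly when $\cF[u]$ is. By Minkowski's inequality, $\|\cdot\|_W$ is a seminorm on functions of finite energy, and
\begin{equation}\label{eq:cont}
\|u_n-u\|_W\to0\quad\Longrightarrow\quad\cF[u_n]\to\cF[u]\,.
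\end{equation}
The next statement recovers~\cite[Corollaries 2.1 and 2.3]{Bor}.

\begin{theorem}\label{thm:approx}
Let $\Omega$, $U$ and $a$ be as in Theorem~\ref{thm:main}, let $1\le p\le q<\infty$, and let $u\in W(\Omega)$. Assume one of the following:
\begin{enumerate}
\item[i)] $q\le p+(k+\alpha)\max(1,p/N)$;
\item[ii)] $u\in C^{0,\gamma}(\Omega)$ for some $\gamma\in(0,1)$, and $q\le p+\frac{k+\alpha}{1-\gamma}$.
\end{enumerate}
Then there are $\varphi_n\in C_c^\infty(\Omega)$ with $\|\varphi_n-u\|_W\to0$.
\end{theorem}

Since Theorem~\ref{thm:jensen} imposes no sign condition, our proofs use $a\ge0$ only in $\Omega$. Theorems~\ref{thm:main} and~\ref{thm:approx} therefore remain valid if $a$ changes sign in $U\setminus\Omega$.

\subsection{The range of exponents for $p>N$}

Case ii) can be combined with a recent lemma of H\"ast\"o and Ok, who obtained the corresponding range for $k=0$. This subsection is not used elsewhere in the paper.

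\begin{corollary}\label{cor:opt}
If $p>N\ge2$, then Theorem~\ref{thm:main} holds with~\eqref{eq:range} replaced by $p\le q\le p+(k+\alpha)\frac{p-1}{N-1}$.
\end{corollary}

\begin{proof}
Let $u\in W(\Omega)$. As $\Omega$ is Lipschitz, $u\in W^{1,p}_0(\Omega)$. Put $\gamma=\frac{p-N}{p-1}$. By~\cite[Lemma 1.1]{HO}, there are $u_j\in W^{1,p}(\rn)\cap C^{0,\gamma}(\rn)$, compactly supported in $\Omega$, such that $\nabla u_j=\chi_{\rn\setminus A_j}\nabla u$ for some sets $A_j$ with $|A_j|\to0$. Thus $\|u_j-u\|_W\to0$. Since $\frac1{1-\gamma}=\frac{p-1}{N-1}$, case ii) of Theorem~\ref{thm:approx} applies to each $u_j$. So $C_c^\infty(\Omega)$ is dense in $W(\Omega)$, and~\eqref{eq:nogap} follows as in Section~\ref{sec:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:jensen}}\label{sec:jensen}

We first bound a function of one variable from below by a polynomial.

\begin{lemma}\label{lem:poly}
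Let $g\in C^k([0,1])$ satisfy $\osc g^{(k)}\le\ve$. Then there are $t_1,\dots,t_k\in[0,1]$ such that
\begin{equation}\label{eq:poly}
\big(|g(0)|-\ve\big)\prod_{j=1}^k|t-t_j|\le3^k|g(t)|\qquad\text{for all }t\in[0,1]\,.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ the product equals $1$, and the claim is the triangle inequality. For $k\ge1$, let $t_k$ be a minimum point of $|g|$ on $[0,1]$, and write
\[
g(t)=g(t_k)+(t-t_k)h(t)\,,\qquad h(t):=\int_0^1g'\big(t_k+s(t-t_k)\big)\dd s\,.
\]
Then $h\in C^{k-1}([0,1])$ and $h^{(k-1)}(t)=\int_0^1s^{k-1}g^{(k)}(t_k+s(t-t_k))\dd s$, so $\osc h^{(k-1)}\le\ve$. Let $t_1,\dots,t_{k-1}$ be the points given by the inductive hypothesis for $h$. For every $t\in[0,1]$ we have $|g(t_k)|\le|g(t)|$, and hence
\[
|g(0)|\le|g(t)|+|h(0)|\qquad\text{and}\qquad|t-t_k|\,|h(t)|\le2|g(t)|\,.
\]
Subtract $\ve$ from the first inequality and multiply by $\prod_{j=1}^k|t-t_j|$, which is at most $1$. The inductive hypothesis and the second inequality give
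\[
\big(|g(0)|-\ve\big)\prod_{j=1}^k|t-t_j|\le|g(t)|+3^{k-1}|t-t_k|\,|h(t)|\le(1+2\cdot3^{k-1})|g(t)|\le3^k|g(t)|\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jensen}]
We may assume that $A:=|a(x)|-L\delta^{k+\alpha}$ is positive. Put $r=1/(q-1)$, so that $kr<1$. For any $t_1,\dots,t_k\in[0,1]$ we have
\begin{equation}\label{eq:int}
\int_0^1\prod_{j=1}^k|t-t_j|^{-r}\dd t\le\frac2{1-kr}\,.
\end{equation}
This is trivial for $k=0$. For $k\ge1$, the inequality of arithmetic and geometric means bounds the integrand by $\frac1k\sum_j|t-t_j|^{-kr}$, and~\eqref{eq:int} follows.

Given a unit vector $e$, the function $g(t)=a(x-t\delta e)$ satisfies $\osc g^{(k)}\le L\delta^{k+\alpha}$. By Lemma~\ref{lem:poly} and~\eqref{eq:int},
\[
\int_0^1|a(x-t\delta e)|^{-r}\dd t\le\frac{2\cdot3^{kr}}{1-kr}\,A^{-r}\,.
\]
Integrating over $e$, and using polar coordinates together with $t^{N-1}\le1$, we obtain
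\[
\int_{B(0,1)}|a(x-\delta y)|^{-r}\dd y\le c(N,k,q)\,A^{-r}\,.
\]
In particular, $a\ne0$ almost everywhere in $B$, and $(|a|^{-r}*\rho_\delta)(x)\le c(N,k,q)\|\rho\|_{L^\infty}A^{-r}$. H\"older's inequality for the product $|f|=(|a|^{1/q}|f|)\cdot|a|^{-1/q}$ now yields
\[
\big|(f*\rho_\delta)(x)\big|^q\le\big((|a|\,|f|^q)*\rho_\delta\big)(x)\,\Big((|a|^{-r}*\rho_\delta)(x)\Big)^{q-1}\le\frac CA\,\big((|a|\,|f|^q)*\rho_\delta\big)(x)\,.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:approx}}\label{sec:approx}

\subsection{Proof of Theorem~\ref{thm:approx}}

Let $\Omega$, $U$, $a$, $p$ and $q$ be as in Theorem~\ref{thm:approx}. We begin with a criterion for the convergence of mollifications.

\begin{lemma}\label{lem:conv}
Let $v\in W(\Omega)$, let $\rho$ be a kernel, and put $v_\delta=v*\rho_\delta$. Suppose that, for some $M>0$ and $\lambda\in(0,1]$,
\begin{equation}\label{eq:lambda}
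\lambda(q-p)\le k+\alpha\qquad\text{and}\qquad\|\nabla v_\delta\|_{L^\infty}\le M\delta^{-\lambda}\quad\text{for all }\delta>0\,.
\end{equation}
Then $\|v_\delta-v\|_W\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
We have $\nabla v_\delta=\nabla v*\rho_\delta\to\nabla v$ in $L^p$. As $a$ is bounded in $\Omega$, this settles the case $q=p$.

If $q>p$, write $\lambda(q-p)=\ell+\beta$ with an integer $\ell\ge0$ and $\beta\in(0,1]$. Then
\[
q\ge p+\ell+\beta>\ell+1\,,
\]
and either $\ell<k$, or $\ell=k$ and $\beta\le\alpha$. Choose $\delta_0\in(0,\frac12)$ so that the compact set $K=\{y:\dist(y,\Omega)\le\delta_0\}$ lies in $U$. There is a constant $L$ with $[D^\ell a]_{C^{0,\beta}(\overline B(x,\delta_0))}\le L$ for all $x\in\Omega$. Indeed, one can take $L=\sup_K\|D^{\ell+1}a\|$ if $\ell<k$, and $L=[D^ka]_{C^{0,\alpha}(U)}$ if $\ell=k$.

Let $H\in L^1(\rn)$ be equal to $|\nabla v|^p+a|\nabla v|^q$ in $\Omega$ and to zero elsewhere. Apply Theorem~\ref{thm:jensen} to $f=\nabla v$, with $(\ell,\beta)$ in place of $(k,\alpha)$. For $\delta<\delta_0$ we get, everywhere in $\Omega$,
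\begin{align*}
a|\nabla v_\delta|^q&\le C\,H*\rho_\delta+L\delta^{\ell+\beta}|\nabla v_\delta|^q\\
&\le C\,H*\rho_\delta+LM^{q-p}|\nabla v_\delta|^p\le\big(C+LM^{q-p}\big)\,H*\rho_\delta\,.
\end{align*}
The second inequality uses~\eqref{eq:lambda} and $\ell+\beta=\lambda(q-p)$, and the third is Jensen's inequality. Consequently,
\[
a|\nabla v_\delta-\nabla v|^q\le c\,(H*\rho_\delta+H)\qquad\text{in }\Omega\,.
\]
As $\delta\to0$, the right-hand side converges in $L^1$ and the left-hand side tends to zero in measure. By Vitali's convergence theorem, the left-hand side tends to zero in $L^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
{\bf Step 1: Truncation.} The functions $u_m=\max(-m,\min(u,m))$ belong to $W^{1,1}_0(\Omega)$ and satisfy $\nabla(u-u_m)=\chi_{\{|u|>m\}}\nabla u$. So $\|u-u_m\|_W\to0$ by dominated convergence, and in case i) we may assume that $u$ is bounded. In case ii), $u$ is already bounded. Having zero trace, it vanishes on $\partial\Omega$, so its zero extension lies in $C^{0,\gamma}(\rn)$.

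\smallskip
{\bf Step 2: Localization.} For each $z\in\overline\Omega$ there are a radius $R>0$ and a kernel $\rho$ such that
\begin{equation}\label{eq:inside}
\big(\overline\Omega\cap B(z,R)\big)+\delta\supp\rho\subset\Omega\qquad\text{for }0<\delta<R\,.
\end{equation}
If $z\in\Omega$, take any kernel and any $R$ with $B(z,2R)\subset\Omega$. If $z\in\partial\Omega$, choose $R$ and orthonormal coordinates so that, within $B(z,2R)$, the domain is given by $x_N>\psi(x')$ for a function $\psi$ with Lipschitz constant $\Lambda$. Then any kernel supported in the cone $\{y_N>\Lambda|y'|\}$ will do. Indeed, for $x\in\overline\Omega\cap B(z,R)$ and $y\in\supp\rho$ we have $x+\delta y\in B(z,2R)$ and
\[
x_N+\delta y_N>\psi(x')+\Lambda\delta|y'|\ge\psi(x'+\delta y')\,.
\]

Cover $\overline\Omega$ by finitely many such balls $B_i$, with kernels $\rho^i$, and take $\theta_i\in C_c^\infty(B_i)$ with $\sum_i\theta_i=1$ on $\overline\Omega$. Since $u$ and $a$ are bounded in $\Omega$, each $v_i=\theta_iu$ belongs to $W(\Omega)\cap L^\infty$. In case ii) it also belongs to $C^{0,\gamma}(\rn)$. The support of $v_i*\rho^i_\delta$ lies in the compact set $\supp v_i+\delta\supp\rho^i$. Hence, by~\eqref{eq:inside},
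\[
\varphi_\delta:=\sum_iv_i*\rho^i_\delta\in C_c^\infty(\Omega)\qquad\text{for all small }\delta\,.
\]

\smallskip
{\bf Step 3: Convergence.} Fix $i$, and write $v=v_i$, $\rho=\rho^i$ and $v_\delta=v*\rho_\delta$. From $\nabla v_\delta=v*\nabla\rho_\delta=\nabla v*\rho_\delta$ and H\"older's inequality, with $p'$ the conjugate exponent of $p$, we get
\[
\|\nabla v_\delta\|_{L^\infty}\le\|v\|_{L^\infty}\|\nabla\rho\|_{L^1}\,\delta^{-1}
\qquad\text{and}\qquad
\|\nabla v_\delta\|_{L^\infty}\le\|\nabla v\|_{L^p}\|\rho\|_{L^{p'}}\,\delta^{-N/p}\,.
\]
Thus, in case i), condition~\eqref{eq:lambda} holds with $\lambda=\min(1,N/p)$. In case ii) it holds with $\lambda=1-\gamma$, because $\int\nabla\rho_\delta=0$ gives
\[
|\nabla v_\delta(x)|=\Big|\int\big(v(x-y)-v(x)\big)\nabla\rho_\delta(y)\dd y\Big|\le[v]_{C^{0,\gamma}}\|\nabla\rho\|_{L^1}\,\delta^{\gamma-1}\,.
\]
In both cases Lemma~\ref{lem:conv} applies, and
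\[
\|\varphi_\delta-u\|_W\le\sum_i\|v_i*\rho^i_\delta-v_i\|_W\to0\qquad\text{as }\delta\to0\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any $u\in u_0+W^{1,1}_0(\Omega)$ with $\cF[u]<\infty$. Then $u-u_0\in W(\Omega)$, so Theorem~\ref{thm:approx} provides $\varphi_n\in C_c^\infty(\Omega)$ with $\|u_0+\varphi_n-u\|_W\to0$. By~\eqref{eq:cont}, $\cF[u_0+\varphi_n]\to\cF[u]$. Hence the right-hand side of~\eqref{eq:nogap} does not exceed the left-hand side. The opposite inequality holds because $C_c^\infty(\Omega)\subset W^{1,1}_0(\Omega)$.
\end{proof}

\end{document}
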